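\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,array}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\dd}{\mathfrak{d}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ker}{Ker}

\title[Geometrically non-normal regular del Pezzo surfaces]
{A short proof of the classification of geometrically non-normal regular del Pezzo surfaces}
\author{Claude}
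\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Bernasconi--Tanaka classification of regular del Pezzo surfaces whose base change to the algebraic closure is integral but not normal. The main tool is the polar part of a derivation of the base field, which bounds both the characteristic and the irregularity. We also construct a surface in the one family whose existence was left open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic $p>0$. Regular del Pezzo surfaces over $k$ occur as end products of the minimal model program for surfaces, and as generic fibres of Mori fibre spaces. When $k$ is imperfect, such a surface may cease to be normal over $\kb$. In the geometrically integral case, Bernasconi and Tanaka determined how this can happen \cite[Theorem 1.1]{BT24}. The purpose of this article is to give a direct proof of their theorem.

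\begin{thm}[Theorem \ref{t main}]\label{t intro}
Suppose that a regular del Pezzo surface $X$ over $k$ becomes integral and non-normal over $\kb$. Then either $p=3$ and $X$ is described by a row of Table \ref{tab3}, or $p=2$ and $X$ is described by a row of Table \ref{tab2}.
\end{thm}

The proof in \cite{BT24} builds on three earlier classification results. The possible normalisations of $X_{\kb}$ come from \cite[Theorem 4.6]{Tan19}. The surfaces with $H^1(X,\MO_X)\neq 0$ are handled by \cite[Theorem 1.1]{BM24}, whose proof combines a bound on the Frobenius length of non-normality, an inequality of Maddock \cite{Mad16}, and a study of $\alpha_{\mathcal L}$-torsors (for recent work by the torsor method, see \cite{Tan26}). The extremal rays are read off from the Sarkisov links of \cite{BFSZ}. The equations are then obtained from integral anticanonical curves, found case by case and by Bertini theorems over imperfect fields.

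We use none of these results. Our inputs are duality for Gorenstein schemes and the basic birational geometry of surfaces. The point of the argument is the following. A derivation $\partial/\partial\alpha$ of a suitable inseparable extension of $k$ acts on the normalised base change with poles, and these poles are bounded by $\frac{1}{p-1}$ times the conductor (Lemma \ref{l polar}). The conductor is a conic, so $p\leq 3$. If the conic is smooth, then $H^1(X,\MO_X)=0$ at once. If it is a double line, then the leading polar part is a vector field along that line, and its kernel is the structure sheaf of $X_{\kb}$. This vector field is tangent to the line at most $1+\frac{2}{p-1}$ times, while each tangency has order divisible by $p$. Hence there is no tangency at all, or $p=2$ and there is a single double one. These two possibilities are $h^1(X,\MO_X)=0$ and $h^1(X,\MO_X)=1$ (Proposition \ref{p irregularity}). The rest of the classification follows from adjunction and one Hilbert series.

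Several ideas are due to others, although we prove what we need. The list of normalisations in Proposition \ref{p pairs}, the description of the gluing along a double line by a derivation, and the divisibility of its poles by $p$ are Reid's \cite{Rei94}. Fanelli and Schr\"oer applied his results to regular surfaces in \cite{FS20}. The factor $p-1$ goes back to Tate \cite{Tat52}, and Lemma \ref{l polar} is a close relative of the base change formulas of Patakfalvi--Waldron \cite{PW} and Ji--Waldron \cite{JW}. Blowing up a rational point in Lemma \ref{l cones}, and the Galois argument in Proposition \ref{p rho2}, are adapted from \cite{BT24}. The step which appears to be new is to identify Reid's derivation with the polar part of $\partial/\partial\alpha$, and thereby to bound its degree.

Examples for every row except No.~1-2-i are given in \cite{BT24}. We supply the missing one in Example \ref{e wild}. It plays no role in the proof of Theorem \ref{t intro}, and it conflicts with a theorem of \cite{FS20} (Remark \ref{r FS}).

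\section{Preliminaries}

\subsection{Notation}\label{ss notation}

\begin{enumerate}
\item A \emph{regular del Pezzo surface} is a regular projective surface $V$ over $k$ with $H^0(V,\MO_V)=k$ and $-K_V$ ample. Dimensions and intersection numbers are taken over the base field.
\item Until the end of Subsection \ref{ss tables}, $X$ is a regular del Pezzo surface such that $\Xb:=X\times_k\kb$ is integral and not normal. Note that $\Xb$ is Gorenstein. Let $\nu\colon Y\to\Xb$ be the normalisation and $f\colon Y\to X$ the induced morphism. We set
\[
H:=-f^*K_X,\qquad d:=K_X^2=H^2.
\]
\item The surface $X^{\sep}:=X\times_k k^{\sep}$ is regular, and $Y$ is its normalisation in a purely inseparable extension of its function field. Hence $Y\to X^{\sep}$ and $\nu$ are universal homeomorphisms, and $N^1(X^{\sep})_{\R}=N^1(Y)_{\R}$. The Galois-invariant part of this space is $N^1(X)_{\R}$.
\item We write $\F_e:=\PP_{\PP^1}(\MO\oplus\MO(e))$, and $\PP(1,1,1)=\PP^2$.
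\item Every extremal ray of $X$ has a contraction \cite[Theorem 4.4]{Tan18}. When $\rho(X)=2$, a ray is \emph{of type $B$} if its contraction is birational, and \emph{of type $C$} if it maps onto a curve. These cases occur when a generator of the ray has negative square and square zero, respectively.
\end{enumerate}

\subsection{The conductor}

Let $\mathcal I$ be the conductor ideal of $\nu$. It defines closed subschemes $C\subset Y$ and $D\subset\Xb$ with $\MO_D\subset\nu_*\MO_C$. We use three general facts on the normalisation of a Gorenstein variety (see \cite{Rei94} or \cite[Appendix]{FS20}).
\begin{enumerate}
\item[(C1)] $C$ is a nonzero effective Weil divisor, $\mathcal I=\MO_Y(-C)$, and $\nu^*\omega_{\Xb}=\omega_Y(C)$ as sheaves of rational $2$-forms. In particular, $K_Y+C\sim-H$, and $D$ has no embedded points.
\item[(C2)] At a generic point of $D$, the modules $\nu_*\MO_Y/\MO_{\Xb}$ and $\MO_D$ have the same length. Thus $\nu_*C=2D$ as cycles.
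\item[(C3)] A local section of $\nu_*\MO_Y$ belongs to $\MO_{\Xb}$ as soon as it does so at the generic points of $D$. This is the condition $S_2$.
\end{enumerate}

\begin{prop}[cf.\ \cite{Rei94}]\label{p pairs}
$D$ is an integral curve with $-K_{\Xb}\cdot D=1$, and one of the following holds.
\begin{enumerate}
\item[(I)] $p=2$, $C\simeq\PP^1$, $D\simeq\PP^1$, and $(Y,d)$ is one of
\[
\begin{gathered}
(\PP^2,1),\quad(\PP(1,1,2),2),\quad(\PP^2,4),\\
(\F_0,2),\quad(\F_1,3),\quad(\F_{d-4},d)\ \text{ with }d\geq4.
\end{gathered}
\]
Unless $Y\simeq\PP^2$, the curve $C$ lies in the smooth locus of $Y$ and is a section of a ruling of the minimal resolution. If $F$ is a fibre, then $H\sim C+(d-2)F$ and $C^2=4-d$.
\item[(II)] $Y\simeq\PP(1,1,d)$, $C=2L$, and $H\sim dL$ for some $L\in|\MO(1)|$. The morphism $L\to D$ is birational.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mu\colon Y'\to Y$ be the minimal resolution, and denote $\mu^*H$ again by $H$. Write $K_{Y'}+C'=\mu^*(K_Y+C)\sim-H$, where $\mu_*C'=C$. As $K_{Y'}$ is $\mu$-nef, $C'$ is effective by the negativity lemma.

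We first show that $H\cdot C=2$. Since $(K_{Y'}+H)\cdot H=-H\cdot C<0$, the cone theorem gives a $K_{Y'}$-negative extremal ray on which $K_{Y'}+H$ is negative. A $(-1)$-curve is not contracted by $\mu$, so it has $H$-degree at least one and cannot span this ray. Hence $Y'$ is $\PP^2$ or a $\PP^1$-bundle whose fibre $F$ spans the ray \cite[Theorems 1.24 and 1.28]{KM98}. On $\PP^2$, the degrees of $H$ and $C$ are positive with sum $3$, so $H\cdot C=2$. On the bundle we get $H\cdot F=C'\cdot F=1$. Thus $C'=S+G$, where $S$ is a section and $G$ is a sum of $n\geq0$ fibres. By adjunction,
\[
2-2g(S)=(H+G)\cdot S=H\cdot S+n=H\cdot C>0.
\]
Therefore $H\cdot C=2$ and $Y'\simeq\F_e$ for some $e\geq 0$.

Now (C2) gives $-K_{\Xb}\cdot D=1$, so $D$ is integral. As $\nu$ is a homeomorphism, $C$ is irreducible. On $\PP^2$ it is therefore a line ($d=4$), a smooth conic ($d=1$), or a double line ($d=1$). Let $Y'\simeq\F_e$.

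Assume $n>0$. No fibre is contracted by $\mu$, so the irreducibility of $C$ forces $H\cdot S=0$ and $G=2F$ for a single fibre $F$. Then $H\sim S+dF$ and $S^2=-d$, which gives the pair in (II).

Assume $n=0$. Then $H\sim S+(d-2)F$ and $S^2=4-d$. A $\mu$-exceptional curve $E$ satisfies $S\cdot E=-K_{Y'}\cdot E\leq0$, so it is disjoint from $S$, and $C\simeq S$. If $d\geq4$, then $S$ is a minimal section, $H$ is ample, and $Y\simeq\F_{d-4}$. If $d\leq3$, then for a minimal section $\Sigma$ both
\[
S\cdot\Sigma=\frac{4-d-e}{2}\qquad\text{and}\qquad H\cdot\Sigma=\frac{d-e}{2}
\]
are non-negative integers. Hence $(d,e)$ is $(3,1)$, $(2,0)$, $(2,2)$, or $(1,1)$. The first three give $Y\simeq\F_1$, $\F_0$, $\PP(1,1,2)$. The last is impossible, as $\mu$ would contract a $(-1)$-curve.

Finally, we apply $\nu_*C=2D$. If $C=2L$, then $L\to D$ is birational. If $C\simeq\PP^1$, then $C\to D$ is purely inseparable of degree two, so $p=2$. In this case (C3) gives $\MO_D=\nu_*\MO_C\cap K(D)$. Thus $D$ is normal, and $D\simeq\PP^1$ by L\"uroth's theorem.
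\end{proof}

\begin{lem}\label{l restriction}
For every $m\geq0$, the restriction map
\[
H^i(\Xb,-mK_{\Xb})\to H^i(D,-mK_{\Xb}|_D)
\]
is surjective for $i=0$ and bijective for $i=1$. In particular, $h^1(X,\MO_X)=h^1(D,\MO_D)$.
\end{lem}

\begin{proof}
By (C1), it suffices to see that $\MO_Y(mH-C)$ has no higher cohomology. If $\rho(Y)=1$, this is a sheaf $\MO(j)$ with $j\geq-2$ on a weighted projective plane. Otherwise $Y$ is a Hirzebruch surface, and $mH-C\sim(m-1)H+(d-2)F$ is nef if $m\geq1$ and has degree $-1$ on $F$ if $m=0$. The vanishing holds in each case.
\end{proof}

\subsection{Negative curves}\label{ss negative}

Let $\Gamma$ be an integral curve on a regular projective surface $V$ over $k$, with $\Gamma^2<0$ and $K_V\cdot\Gamma\leq0$. Let $n$ be the degree of the field $H^0(\Gamma,\MO_\Gamma)$ over $k$. As $\omega_\Gamma$ has negative degree, $H^1(\Gamma,\MO_\Gamma)=0$, and adjunction reads
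\begin{equation}\label{e adjunction}
K_V\cdot\Gamma+\Gamma^2=-2n.
\end{equation}
Both summands are multiples of $n$. Hence, if $K_V\cdot\Gamma<0$, then $K_V\cdot\Gamma=\Gamma^2=-n$. In that case Castelnuovo's criterion \cite[\S27]{Lip69} says that $\Gamma$ is the exceptional curve of the blowup of a regular projective surface at a closed point of degree $n$.

\section{Classification of geometrically non-normal del Pezzo surfaces}

\subsection{Derivations of the base field}

In this subsection and the next, we identify the topological spaces of $Y$ and $\Xb$.

\begin{lem}\label{l polar}
Set $\Delta:=\lfloor\frac{1}{p-1}C\rfloor$. There is a nonzero $\kb$-derivation
\[
\theta\colon\MO_Y\to\MO_Y(\Delta)/\MO_Y
\]
which vanishes on $\MO_{\Xb}$. In particular, $p\in\{2,3\}$.
\end{lem}

\begin{proof}
We may assume $k=k^{\sep}$. Choose a finite extension $k'/k$ of least degree such that the normalisation $Z$ of $X_{k'}$ is geometrically normal, so that $Y=Z\times_{k'}\kb$. As $X$ is normal, $k'\neq k$. We can thus write $k'=l(\alpha)$ with $k\subset l$, $\alpha\notin l$, and $\alpha^p\in l$. Let $W$ be the normalisation of $X_l$, and consider the derivation
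\[
\delta:=\partial/\partial\alpha\qquad\text{of}\qquad K(Z)=K(W)\otimes_l k'.
\]
It preserves $\MO_{X_{k'}}=\MO_X\otimes_kk'$.

Suppose that $\delta$ preserves $\MO_Z$. Let $g=\sum_{i=0}^jg_i\alpha^i$ be a local section of $\MO_Z$, with $j<p$ and $g_i\in K(W)$. Then $j!\,g_j=\delta^jg$ lies in $\MO_Z\cap K(W)=\MO_W$. By induction on $j$, so does every $g_i$. Hence $Z=W\times_lk'$, and $W$ is geometrically normal. This contradicts the choice of $k'$.

Therefore $\delta$ induces a nonzero derivation $\MO_Z\to K(Z)/\MO_Z$. It vanishes on $\MO_{X_{k'}}$, and in particular it is $k'$-linear. Extending scalars to $\kb$, we obtain a nonzero derivation $\theta\colon\MO_Y\to K(Y)/\MO_Y$ which vanishes on $\MO_{\Xb}$.

Let us bound its poles. Take local sections $g$ of $\MO_Z$ and $c$ of the conductor of $Z\to X_{k'}$. The $(p-1)$-fold commutator of $\delta^{p-1}$ with multiplication by $g$ is multiplication by $(p-1)!\,(\delta g)^{p-1}$. Applied to $c$, this says
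\[
(p-1)!\,(\delta g)^{p-1}c=\sum_{j=0}^{p-1}(-1)^j\binom{p-1}{j}g^j\,\delta^{p-1}(g^{p-1-j}c).
\]
Each $g^{p-1-j}c$ lies in $\MO_{X_{k'}}$, so the right hand side lies in $\MO_Z$. The conductor commutes with flat base change, so the sections $c$ generate $\MO_Y(-C)$. It follows that $\delta g$ is a section of $\MO_Y(\Delta)$, as required.

In particular $\Delta\neq0$. The coefficient of $C$ is at most two, so $p\leq3$.
\end{proof}

\subsection{Non-reduced conductor case}

We now determine $d$ and $h^1(X,\MO_X)$ in case (II) of Proposition \ref{p pairs}.

\begin{lem}\label{l cones}
In case {\rm (II)}, we have $d\in\{1,p\}$.
\end{lem}

\begin{proof}
We may assume $k=k^{\sep}$ and $d\geq2$. Then $X$ has a smooth $k$-rational point. Let $X_1$ be the blowup of $X$ at this point, and $Y_1$ the blowup of $Y$ at the point over it. Let $\ell\subset Y_1$ be the proper transform of the ruling of $Y$ through that point, and let $\Gamma\subset X_1$ be its image. The pullback of $\Gamma$ to $Y_1$ is $a\ell$, where $a$ is a power of $p$ by pure inseparability. As $X_1$ is regular, $a\ell$ is Cartier at the vertex, so $d$ divides $a$. We have
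\[
K_{X_1}\cdot\Gamma=a(-1+1)=0,\qquad\Gamma^2=a^2\Bigl(\frac1d-1\Bigr)<0.
\]
By \eqref{e adjunction}, $(a^2/d)(d-1)=2n$, where $n$ is a power of $p$ because $k=k^{\sep}$. Since $d>1$ is a power of $p$, the integer $d-1$ is prime to $p$, and hence divides $2$. Thus $d\in\{2,3\}$, and so $d=p$.
\end{proof}

\begin{prop}\label{p irregularity}
In case {\rm (II)}, either $D\simeq\PP^1$, or $p=2$ and $h^1(D,\MO_D)=1$.
\end{prop}

\begin{proof}
Write $Y=\Proj\kb[x_0,x_1,x_2]$ with weights $(1,1,d)$ and $L=\{x_1=0\}$. The affine charts $U_0:=\{x_0\neq0\}$ and $U_1:=\{x_2\neq0\}$ cover $L$. Set
\[
(u_0,t_0):=(x_2/x_0^d,\ x_1/x_0),\qquad(u_1,t_1):=(1/u_0,\ t_0/u_0).
\]
The ring of $U_0$ is $\kb[u_0,t_0]$. The ring of $U_1$ is generated by the functions $t_0^j/u_0$ with $0\leq j\leq d$, and those with $j\geq2$ vanish on $C=2L$. Hence, on both charts,
\begin{equation}\label{e ribbon}
C\cap U_i=\Spec\kb[u_i,t_i]/(t_i^2).
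\end{equation}
Moreover, $du_i\wedge dt_i/t_i^2$ generates $\omega_Y(C)$ on $U_i$. Indeed, its divisor is $-2L-d\{x_0=0\}$ for $i=0$, and $-2L-\{x_2=0\}$ for $i=1$.

Let $\xi$ be the generic point of $L$. Let $m\geq1$ be the least integer such that the derivation $\theta$ of Lemma \ref{l polar} takes values in $\MO_Y(mL)/\MO_Y$. Then $m\leq2/(p-1)$, and
\[
\partial\colon\MO_{Y,\xi}\to K(L),\qquad g\mapsto\bigl(t_0^m\,\theta(g)\bigr)|_L
\]
is a nonzero $\kb$-derivation vanishing on $\MO_{\Xb,\xi}$. By (C2), $\MO_{Y,\xi}/\MO_{\Xb,\xi}$ has length one, so $\MO_{\Xb,\xi}=\Ker\partial$. We have $\partial t_i\neq0$, since otherwise $t_i$ would give a nonzero nilpotent element of $\MO_{D,\xi}$. Set $\varphi_i:=\partial u_i/\partial t_i\in\kb(u_i)$. For $g\in\MO_{Y,\xi}$ with $g\equiv g_0(u_i)+g_1(u_i)t_i$ modulo $t_i^2$, we obtain
\begin{equation}\label{e gluing}
g\in\MO_{\Xb,\xi}\quad\Longleftrightarrow\quad g_1=-\varphi_i\,g_0',
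\end{equation}
where the prime denotes $d/du_i$. For a closed point $P\in L$, let $n_P\geq0$ be the order of the pole at $P$ of $\varphi_0$ if $P\in U_0$, and of $\varphi_1$ if $P$ is the remaining point $u_1=0$.

\begin{step}\label{s degree}
We have $\sum_Pn_P\leq m+1$.
\end{step}

Both $A:=\partial u_0$ and $B:=\partial t_0$ are polynomials in $u_0$. The sections of $\MO_Y(mL)$ over $U_1$ are spanned by the monomials $x_0^ax_1^{b-m}x_2^c=t_0^{b-m}u_0^c$ with $a,b\geq0$ and $a+b+dc=m$. Here $c\leq m$. Hence $\partial$ maps functions on $U_1$ to Laurent polynomials in $u_0$ of degree at most $m$. From
\[
\partial u_1=-A/u_0^2,\qquad\partial t_1=B/u_0,
\]
we get $\deg A\leq m+2$ and $\deg B\leq m+1$. As $\varphi_0=A/B$ and $\varphi_1=-A/(u_0B)$,
\[
\sum_Pn_P\leq\deg B+\max\{0,\ \deg A-\deg B-1\}\leq m+1.
\]

\begin{step}\label{s divisible}
Every $n_P$ is divisible by $p$.
\end{step}

We work on the chart used to define $n_P$ and omit its index. Set $w:=u-\varphi t$. Then $\partial w=0$, and $\kb(w)$ maps isomorphically onto $K(L)$. Hence $\MO_{\Xb,\xi}=\kb(w)\oplus t^2\MO_{Y,\xi}$, whose completion is $\kb(w)[[t^2,t^3]]$. In other words, $\Xb$ is \'etale over $\Spec\kb[w,t^2,t^3]$ at $\xi$. The dualising sheaf of the cusp is generated by $dt/t^2$, so $\omega_{\Xb}$ is generated at $\xi$ by
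\[
\frac{dw\wedge dt}{t^2}=(1-\varphi't)\,\frac{du\wedge dt}{t^2}.
\]
On the other hand, by (C1), a generator of $\omega_{\Xb}$ at $P$ has the form $\varepsilon\,du\wedge dt/t^2$ for a unit $\varepsilon\in\MO_{Y,P}$. By \eqref{e ribbon}, $\varepsilon\equiv\varepsilon_0+\varepsilon_1t$ modulo $t^2$, where $\varepsilon_0\in\MO_{L,P}^{\times}$ and $\varepsilon_1\in\MO_{L,P}$. The ratio of the two generators,
\[
\frac{\varepsilon}{1-\varphi't}\equiv\varepsilon_0+(\varepsilon_1+\varphi'\varepsilon_0)t\pmod{t^2},
\]
belongs to $\MO_{\Xb,\xi}$. By \eqref{e gluing}, this means that $(\varphi\varepsilon_0)'=-\varepsilon_1$. Thus $\varphi\varepsilon_0$ has a pole of order $n_P$ at $P$, while its derivative is regular there. Hence $p$ divides $n_P$.

\begin{step}
Conclusion.
\end{step}

By (C3), \eqref{e ribbon}, and \eqref{e gluing},
\[
\MO_{D,P}=\{g_0\in\MO_{L,P}\mid g_0'\text{ vanishes to order at least }n_P\text{ at }P\}.
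\]
If all the $n_P$ are zero, then $D\simeq L\simeq\PP^1$. Otherwise, Steps \ref{s degree} and \ref{s divisible} give
\[
p\leq\sum_Pn_P\leq1+\frac{2}{p-1}.
\]
Then $p=2$, and the only nonzero $n_P$ is equal to $2$. In characteristic two, $g_0'$ vanishes to order at least two at $P$ exactly when the linear term of $g_0$ at $P$ is zero. Hence $\MO_L/\MO_D$ has length one, and $h^1(D,\MO_D)=1$.
\end{proof}

\subsection{Anticanonical models}

\begin{prop}\label{p models}
Assume that $D\simeq\PP^1$ and $d\leq4$. According as $d=1,2,3,4$, the surface $X$ is a sextic in $\PP(1,1,2,3)$, a quartic in $\PP(1,1,1,2)$, a cubic in $\PP^3_k$, or a complete intersection of two quadrics in $\PP^4_k$.
\end{prop}

\begin{proof}
Set $R:=\bigoplus_{m\geq0}H^0(X,-mK_X)$ and $\overline R:=R\otimes_k\kb$. By Lemma \ref{l restriction} and Serre duality, $H^1(X,mK_X)=0$ for all $m\in\Z$. Hence $\overline R$ is Cohen--Macaulay. Its canonical module is $\bigoplus_mH^0(\Xb,K_{\Xb}-mK_{\Xb})=\overline R(-1)$, so it is Gorenstein \cite[\S5.1]{GW78}. By Riemann--Roch, $\dim R_m=1+dm(m+1)/2$, and the Hilbert series is
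\[
\frac{1+(d-2)s+s^2}{(1-s)^3}.
\]

Set $c:=2$ if $d=1$, and $c:=1$ otherwise. By Lemma \ref{l restriction}, $|-cK_{\Xb}|$ has no base points on $D$. It has none outside $D$ either: in each case of Proposition \ref{p pairs}, the sections of $\MO_Y(cH-C)$ have no common zero on $Y\setminus C$, and they descend to $\Xb$. If $d=1$, then $|-K_{\Xb}|$ pulls back to a pencil of lines on $\PP^2$. In all cases, therefore, $\overline R$ has a homogeneous system of parameters of degrees $(1,1,c)$.

The quotient $\Lambda$ of $\overline R$ by these parameters is an Artinian Gorenstein ring. Its Hilbert series is $1+s^3$ if $d=1$, and $1+(d-2)s+s^2$ if $d\geq2$. If $d\geq3$, then $\Lambda_1\neq0$ is not contained in the socle $\Lambda_2$, so $\Lambda_1\cdot\Lambda_1=\Lambda_2$. It follows that $\overline R$, and hence $R$, has generators of degrees
\[
(1,1,2,3),\quad(1,1,1,2),\quad(1,1,1,1),\quad(1,1,1,1,1)
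\]
for $d=1,2,3,4$ respectively.

If $d\leq3$, the ideal of relations is a prime of height one, hence principal. The Hilbert series shows that its generator has degree $6$, $4$, $3$ respectively. If $d=4$, the ideal is a prime containing no linear form and $15-13=2$ independent quadrics. These quadrics are irreducible, so they form a regular sequence. The quotient by them has the same Hilbert series as $R$, so it is equal to $R$.
\end{proof}

\subsection{Geometric Picard number two}

\begin{prop}\label{p rho2}
Assume that $\rho(Y)=2$. Then $2\leq d\leq6$, and the following hold.
\begin{enumerate}
\item If $d\neq2$, then $\rho(X)=2$. If $\rho(X)=2$, then the extremal rays are of types $C+C$ for $d\in\{2,4\}$, and $B+C$ otherwise.
\item If $d=4$, then $X$ is a double cover of a product of two smooth conics.
\item If $d\notin\{2,4\}$, then $X$ is the blowup of a geometrically integral regular del Pezzo surface $X'$ with $\rho(X')=1$ at a closed point $Q$. Moreover:
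\begin{enumerate}
\item if $d=3$, then $Q$ is $k$-rational, $K_{X'}^2=4$, and $X'$ is not geometrically normal;
\item if $d=5$, then $Q$ is purely inseparable of degree $4$ and $X'\simeq\PP^2_k$;
\item if $d=6$, then $Q$ is purely inseparable of degree $2$, $K_{X'}^2=8$, and $X'_{\kb}\simeq\PP(1,1,2)$.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
We are in case (I) of Proposition \ref{p pairs}, so $Y$ is a Hirzebruch surface and $d\geq2$. As $Y$ is smooth, $C$ is the preimage of the non-smooth locus of $X$. The bound $d\leq6$ will be proved together with (3).

Let us show (1). The Galois group of $k$ permutes the two extremal rays of $Y$, preserving $H$ and the intersection form. If it exchanges them, then $\rho(X)=1$. Otherwise $\rho(X)=2$, and $f^*$ identifies the rays of $X$ with those of $Y$, which gives their types. The rays are not exchanged if $d=3$ or $d\geq5$, as exactly one of them has negative square. They are not exchanged if $d=4$, as one of them is spanned by the Galois-invariant curve $C$. Thus (1) holds.

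Let us show (2). Let $\pi_i\colon X\to B_i$ $(i=1,2)$ be the two contractions. Each $B_i$ is geometrically integral, and $H^1(B_i,\MO_{B_i})\subset H^1(X,\MO_X)=0$ by Lemma \ref{l restriction}. Hence $B_i$ is a smooth conic. The morphism $X\to B_1\times_kB_2$ contracts no curve. It is thus finite of degree $F_1\cdot F_2$, where $F_i$ is the pullback to $Y$ of a point of $(B_i)_{\kb}$. The generic fibre of $\pi_i$ has ample anticanonical divisor, so $H\cdot F_i=2$. The two rays of $Y$ are spanned by $C$ and $F$, with $H\cdot C=2$ and $H\cdot F=1$. Hence $F_1\cdot F_2=C\cdot2F=2$. Thus (2) holds.

Let us show (3). Let $\Sigma$ be the negative section of $Y$ and $E$ its image in $X$. As $\Sigma$ is Galois-invariant, $f^*E=a\Sigma$ for a positive integer $a$. By Subsection \ref{ss negative}, $E$ is the exceptional curve of a blowup $X\to X'$ at a closed point $Q$ of degree
\[
n=a\,H\cdot\Sigma=-a^2\Sigma^2.
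\]
The surface $X'$ is regular and geometrically integral, with $\rho(X')=1$ and $K_{X'}^2=d+n$. Its anticanonical divisor is big, hence ample.

If $d=3$, then $H\cdot\Sigma=-\Sigma^2=1$, so $a=n=1$. A regular surface is smooth at a rational point. Hence $X$ is smooth along $E$, and $X'$ is not geometrically normal.

If $d\geq5$, then $\Sigma=C$ and the displayed equation becomes $a(d-4)=2$. Hence $(d,n)=(5,4)$ or $(6,2)$. The surface $X'$ is smooth outside $Q$, so $X'_{\kb}$ is normal by Serre's criterion. It is therefore obtained from $Y\simeq\F_{d-4}$ by contracting $\Sigma$. Thus $X'_{\kb}$ is $\PP^2$ if $d=5$ and $\PP(1,1,2)$ if $d=6$. It has only one point over $Q$, so $Q$ is purely inseparable. Finally, a Severi--Brauer surface with a point of degree $4$ is $\PP^2_k$, since its Brauer class is killed by both $3$ and $4$. Thus (3) holds.
\end{proof}

\subsection{Tables and proof of the classification}\label{ss tables}

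\begin{thm}\label{t main}
Let $X$ be a regular del Pezzo surface over a field $k$ of characteristic $p>0$ such that $X_{\kb}$ is integral and not normal, and let $Y$ be the normalisation of $X_{\kb}$. Then either $p=3$ and $X$ is as in Table \ref{tab3}, or $p=2$ and $X$ is as in Table \ref{tab2}. The tables follow the numbering of \cite{BT24} and use the notation below.
\begin{enumerate}
\item[(i)] $H_6\subset\PP(1,1,2,3)$, $H_4\subset\PP(1,1,1,2)$, and $H_3\subset\PP^3_k$ are hypersurfaces of the indicated degrees, and $H_{2,2}\subset\PP^4_k$ is a complete intersection of two quadrics.
\item[(ii)] $X_4$ is a surface of No.~{\rm 1-4}.
\item[(iii)] $X_8$ is a regular del Pezzo surface of degree $8$ and Picard number one which is geometrically normal and not smooth.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\caption{$p=3$}\label{tab3}
\centering\small
\renewcommand{\arraystretch}{1.25}
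\begin{tabular}{|c|c|c|c|c|c|}
\hline
No. & $\rho(X)$ & $K_X^2$ & $h^1(\MO_X)$ & $Y$ & $X$\\ \hline
1-1 & 1 & 1 & 0 & $\PP^2$ & $H_6$\\ \hline
1-3 & 1 & 3 & 0 & $\PP(1,1,3)$ & $H_3$\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{$p=2$}\label{tab2}
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|>{\centering\arraybackslash}p{2.2cm}|>{\raggedright\arraybackslash}p{5.2cm}|c|}
\hline
No. & $\rho(X)$ & $K_X^2$ & $h^1(\MO_X)$ & $Y$ & $X$ & Rays\\ \hline
1-1 & 1 & 1 & 0 & $\PP^2$ & $H_6$ & \\ \hline
1-2 & 1 & 2 & 0 & $\PP(1,1,2)$ or $\PP^1\times\PP^1$ & $H_4$ & \\ \hline
1-4 & 1 & 4 & 0 & $\PP^2$ & $H_{2,2}$ & \\ \hline
1-1-i & 1 & 1 & 1 & $\PP^2$ & & \\ \hline
1-2-i & 1 & 2 & 1 & $\PP(1,1,2)$ & & \\ \hline
2-2 & 2 & 2 & 0 & $\PP^1\times\PP^1$ & $H_4$ & $C+C$\\ \hline
2-3 & 2 & 3 & 0 & $\F_1$ & $H_3$; blowup of $X_4$ at a $k$-rational point & $B+C$\\ \hline
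2-4 & 2 & 4 & 0 & $\PP^1\times\PP^1$ & $H_{2,2}$; double cover of a product of two smooth conics & $C+C$\\ \hline
2-5 & 2 & 5 & 0 & $\F_1$ & blowup of $\PP^2_k$ at a purely inseparable point of degree $4$ & $B+C$\\ \hline
2-6 & 2 & 6 & 0 & $\F_2$ & blowup of $X_8$ at a purely inseparable point of degree $2$ & $B+C$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
By Lemma \ref{l polar}, $p\in\{2,3\}$. Recall that $h^1(X,\MO_X)=h^1(D,\MO_D)$ (Lemma \ref{l restriction}) and $\rho(X)\leq\rho(Y)$.

Assume $D\not\simeq\PP^1$. Then we are in case (II) of Proposition \ref{p pairs}. By Proposition \ref{p irregularity} and Lemma \ref{l cones}, we have $p=2$, $h^1(X,\MO_X)=1$, and $d\in\{1,2\}$. These are Nos.~1-1-i and 1-2-i.

Assume $D\simeq\PP^1$. Then $h^1(X,\MO_X)=0$, and Proposition \ref{p models} gives the equations whenever $d\leq4$. In case (II), Lemma \ref{l cones} yields Nos.~1-1 and 1-3 for $p=3$, and Nos.~1-1 and 1-2 for $p=2$. In case (I), we have $p=2$. If $\rho(Y)=1$, Proposition \ref{p pairs} yields Nos.~1-1, 1-2, and 1-4. If $\rho(Y)=2$, Proposition \ref{p rho2} yields No.~1-2 when $\rho(X)=1$, and Nos.~2-2 to 2-6 when $\rho(X)=2$.
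\end{proof}

\subsection{An example}

The proof of Proposition \ref{p irregularity} suggests how to realise No.~1-2-i: take the quotient of a quadric cone by a derivation whose polar part is doubly tangent to a ruling. Quotients by derivations were used to produce irregular del Pezzo surfaces in \cite{Mad16} and \cite{Tan26}.

\begin{ex}[$p=2$, $\rho(X)=1$, $K_X^2=2$, $h^1(X,\MO_X)=1$]\label{e wild}
Let $k$ be any imperfect field of characteristic two. Take $a\in k\setminus k^2$, and set $k':=k(\alpha)$ with $\alpha^2=a$. On $S:=k'[x,y,z,v]/(z^2-xy)$, define a $k$-derivation $\dd$ of degree one by
\[
\dd\alpha=y,\qquad\dd x=\dd y=0,\qquad\dd z=v^2,\qquad\dd v=x^2.
\]
Then $\dd^2=0$. Set $Z:=\Proj S$ and $X:=\Proj(\Ker\dd)$, so that $Z\to X$ is a finite homeomorphism. We prove the following.
\begin{enumerate}
\item $X$ is regular.
\item $X$ is geometrically integral, and the normalisation of $\Xb$ is $\PP(1,1,2)$.
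\item $X$ is a del Pezzo surface of No.~1-2-i.
\end{enumerate}

Let us show (1). We have
\[
\dd\alpha=y,\qquad\dd(v/x)=x,\qquad\dd(z/v)=(v^3+x^2z)/v^2=:e,
\]
and $e$ generates $\MO_Z(1)$ at the vertex $Q=\{x=y=z=0\}$. Thus, near every point of $Z$, there is a function $s$ such that $\dd s$ generates $\MO_Z(1)$. The derivation $\partial_s:=\dd/\dd s$ of $\MO_Z$ satisfies $\partial_ss=1$ and $\partial_s^2=0$. Writing $g=(g+s\partial_sg)+s\partial_sg$, we get $\MO_Z=\MO_X\oplus\MO_Xs$. Hence $Z\to X$ is flat, and $X$ is regular outside $Q$ because $Z$ is.

At $Q$, take $s=z/v$. The functions $x/e$, $y/e$, and $\alpha+sy/e$ lie in $\MO_{X,Q}$. Since $\MO_{Z,Q}/(x/e,y/e)=k'[s]/(s^2)$ has dimension $4$ over $k$, its subring $\MO_{X,Q}/(x/e,y/e)$ has dimension $2$. This subring contains $\alpha$, so it is the field $k'$. Hence the maximal ideal of $\MO_{X,Q}$ has two generators. Thus (1) holds.

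Taking $s=\alpha$, we see that $Z\to X_{k'}$ is an isomorphism over $\{y\neq0\}$. Hence $\Xb$ is integral, with normalisation $Y=Z\times_{k'}\kb\simeq\PP(1,1,2)$. Thus (2) holds.

Let us show (3). The chart $\{x\neq0\}$ of $Z$ is $\Spec k'[u,t]$, where $u:=v/x$, $t:=z/x$, and $y/x=t^2$. The derivation $\dd/x$ sends $(u,t,\alpha)$ to $(1,u^2,t^2)$, so it kills
\[
\sigma:=u^2,\qquad\zeta:=t+u^3,\qquad\beta:=\alpha+t^2u.
\]
The ring $k'[u,t]$ is spanned by $1$ and $u$ over $k[\sigma,\zeta,\beta]$. Therefore the latter is the ring of the corresponding chart of $X$, which is the hypersurface
\[
\beta^2+a=\sigma(\zeta^2+\sigma^3)^2.
\]
Over $\kb$, this is singular along the cuspidal curve with prime ideal $(\zeta^2+\sigma^3,\ \beta+\alpha)$. This ideal equals $t^2\,\kb[u,t]$, so it is the conductor. Hence $C$ is the hyperplane section $\{y=0\}$ of $Y$, and $D$ has a cusp. By (C1), $-f^*K_X$ is the hyperplane class. Thus $-K_X$ is ample and $K_X^2=2$. By Lemma \ref{l restriction}, $H^1(X,\MO_X)\neq0$, and (3) follows from Theorem \ref{t main}.
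\end{ex}

\begin{rem}\label{r FS}
In Example \ref{e wild} one may take $k$ with $[k:k^2]=2$, for instance the function field of a curve over an algebraically closed field. This is incompatible with \cite[Theorem 14.1]{FS20}, according to which a regular del Pezzo surface of Picard number one over such a field is geometrically normal. The example has the invariants considered in \cite[Section 11]{FS20}, but we have not located the step of that argument which fails for it. The proof of Theorem \ref{t main} depends neither on that theorem nor on the example.
\end{rem}

\end{document}
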